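\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\bu}{\bar{\mathbf u}}
\newcommand{\vv}{\mathbf v}
\newcommand{\VV}{\mathbf V}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\er}{\mathbf e_r}
\newcommand{\et}{\mathbf e_\theta}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An elementary proof that Leray's plane steady solutions are nontrivial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Korobkov, Pileckas and Russo proved that Leray's solution of the stationary
Navier--Stokes problem of plane flow past an obstacle is never identically zero.
We give a short self-contained proof of their theorem, in full generality.
It consists in testing the vorticity equation with two explicit functions.
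No pressure estimates, level sets or pointwise bounds for the velocity are needed.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be an exterior domain bounded by finitely many disjoint
smooth closed curves, all lying in the open disk $B_{R_0}$ of radius $R_0$
centered at the origin. A steady flow with viscosity $\nu>0$ is described by the
Navier--Stokes system
\begin{equation}\label{NS}
-\nu\Delta\uu+(\uu\cdot\nabla)\uu+\nabla p=\mathbf 0,\qquad \dv\uu=0.
\end{equation}
In the problem of flow past an obstacle one looks for a solution in $\Omega$
which vanishes on $\partial\Omega$ and tends to a given vector
$\uu_0\ne\mathbf 0$ at infinity.

In 1933 Leray \cite{Leray} approached this problem through the bounded domains
$\Omega_k=\Omega\cap B_{R_k}$, where $R_k\to\infty$. He constructed solutions
$\uu_k$ of \eqref{NS} in $\Omega_k$ with
\begin{equation}\label{BC1}
\uu_k=\mathbf 0\quad\text{on }\partial\Omega,\qquad
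\uu_k=\uu_0\quad\text{for }|z|=R_k,
\end{equation}
and bounded their Dirichlet integrals independently of $k$. Hence a subsequence
converges weakly to a solution in $\Omega$, called a \emph{Leray solution}. Here
and below, weak convergence means weak convergence in $W^{1,2}(\Omega\cap B_r)$
for every $r>R_0$. Since the values on $\partial\Omega$ are fixed, it follows from
weak convergence of the gradients in $L^2$.

In the plane the Dirichlet integral does not control a function at infinity, so
the outer boundary condition may be lost in the limit. For the linear Stokes
system the limit is in fact zero. Gilbarg and Weinberger \cite{GW74,GW78} studied
the behavior of Leray solutions at infinity, and Amick \cite{Amick} showed that
they do not vanish identically in the symmetric case. The general case was settled
by Korobkov, Pileckas and Russo, and our purpose is to give a simple proof of
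their result.

\begin{theorem}[\cite{KPR21}]\label{T1}
Let $\nu>0$ and $\uu_0\neq\mathbf 0$, and let $\uu_k$ be solutions of \eqref{NS}
in $\Omega_k$ satisfying \eqref{BC1}. If a subsequence of $\uu_k$ converges weakly
to $\uu$, then $\uu\not\equiv\mathbf 0$.
\end{theorem}

The same argument gives the companion theorem of that paper.

\begin{theorem}[\cite{KPR21}]\label{T2}
Let $\nu>0$, let $\va\neq\mathbf 0$ be a constant vector, and let $\uu_k$ be
solutions of \eqref{NS} in $\Omega_k$ with $\uu_k=\va$ on $\partial\Omega$ and
$\uu_k=\mathbf 0$ for $|z|=R_k$. If a subsequence of $\uu_k$ converges weakly to
$\uu$, then $\uu\not\equiv\va$.
\end{theorem}

Both theorems follow from an estimate for the mean value $\bu(r)$ of the velocity
over the circle $|z|=r$.

\begin{theorem}\label{T3}
Let $\uu$ be a smooth solution of \eqref{NS} in the annulus
$A=\{\rho\le|z|\le R\}$, where $0<\rho<R$. Then, with an absolute constant $C$,
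\begin{equation}\label{main}
\bigl|\,|\bu(R)|-|\bu(\rho)|\,\bigr|\le C\,\|\nabla\uu\|_{L^2(A)}+\frac\nu\rho .
\end{equation}
\end{theorem}

This inequality is known: it is a form of the ``first basic estimate'' of Guillod,
Korobkov and Ren \cite[Section~3]{GKR}, which also controls the direction of
$\bu$. Our contribution is its proof.

\medskip
\textbf{Remarks on earlier work.} The proof in \cite{KPR21} is geometric. It uses
the Gilbarg--Weinberger estimates for the pressure, the velocity, the gradient of
the vorticity and the direction of the flow. By the maximum principle and the
Morse--Sard theorem, the Bernoulli function $p+\frac12|\uu|^2$ has closed level
curves around the obstacle. A topological argument, based on analyticity and on an
auxiliary function of Amick, then shows that the vorticity has one sign between
two such curves.

Korobkov and Ren observed that Theorem~\ref{T1} is a quick consequence of the
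first basic estimate (see \cite{KR24} and the discussion in \cite{KR25}). However,
the proof of that estimate in \cite{GKR} is a quantitative version of the same
level set argument, and its refinements in \cite{KR25,KZ} take it as their
starting point. The proof below uses none of these results. Whether Leray
solutions tend to $\uu_0$ at infinity is a different question, which we do not
address. The answer is positive for small Reynolds numbers \cite{KR22}; see
\cite{KR23} for a survey.

\medskip
We close the introduction with the idea of the proof. By a classical formula,
$\bu'(r)$ is a first Fourier coefficient of the vorticity $\omega$ on the circle
of radius $r$. If the flow is close to $(1,0)$, the change of the mean speed across
the annulus is therefore governed by $\int\omega\,r^{-1}\sin\theta$. The
Cauchy--Schwarz inequality loses a factor $\sqrt{\ln(R/\rho)}$ in this integral.
We use instead the identities
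\[
\partial_1(1-\cos\theta)=-\frac{\sin^2\theta}{r},\qquad
\partial_1(\sin\theta\cos\theta)=\frac{2\sin^3\theta-\sin\theta}{r}.
\]
The function $|\omega|$ is a subsolution of the vorticity equation, so testing it
with $1-\cos\theta$ bounds $\int|\omega|\,r^{-1}\sin^2\theta$. Testing the
equation itself with $\sin\theta\cos\theta$ converts
$\int\omega\,r^{-1}\sin\theta$ into $2\int\omega\,r^{-1}\sin^3\theta$, which the
first bound controls. In the actual proof, $(1,0)$ is replaced by a smoothed
version of $\bu(r)$.

The individual tools are old. The subsolution property is Kato's inequality
\cite{Kato}, and convex functions of the vorticity were already used in
\cite{GW78}. The first test function is a multiplier of Morawetz type
\cite{Morawetz}, like the one in the moment lemma of Lions and Perthame \cite{LP}.
The formula for $\bu'$ comes from \cite{GW78} and is also exploited in
\cite{KR25,KZ}. To our knowledge, they have not been combined in this way before.

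\section{Notation and preliminaries}

We use polar coordinates $(r,\theta)$, with $\er=(\cos\theta,\sin\theta)$ and
$\et=(-\sin\theta,\cos\theta)$. We write $(y_1,y_2)^\perp=(-y_2,y_1)$ and
\[
\omega=\partial_1u_2-\partial_2u_1,\qquad
\bu(r)=\frac1{2\pi}\int_0^{2\pi}\uu(r,\theta)\,d\theta .
\]
A prime denotes $d/dr$, and functions of $r$ are also regarded as functions on
the annulus $A$. Integrals without a differential are taken with respect to area,
and $\|\cdot\|$ is the norm of $L^2(A)$. The letter $C$ stands for absolute
constants. By classical regularity theory (see, e.g., \cite{Galdi}), the solutions
$\uu_k$ in Theorems~\ref{T1} and~\ref{T2} are smooth in $\overline\Omega_k$.

In the first three lemmas $\uu$ is a smooth solution of \eqref{NS} in $A$, and
\[
\delta=\|\nabla\uu\| .
\]

\begin{lemma}\label{L1}
We have $\|\omega\|\le\sqrt2\,\delta$, $\ \|\bu'\|\le\delta$,
$\ \|(\uu-\bu)/r\|\le\delta$, and
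\begin{equation}\label{mean}
\bu'(r)=\frac1{2\pi}\int_0^{2\pi}\omega\,\et\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from the Cauchy--Schwarz inequality, and the third
from Wirtinger's inequality on each circle. To get \eqref{mean}, average over
$\theta$ the identity
$\partial_r\uu-r^{-1}\partial_\theta\uu^\perp=(\dv\uu)\,\er+\omega\,\et$.
\end{proof}

The test functions will be differentiated twice, whereas $\delta$ controls only
one derivative of $\bu$. For this reason we average once more and set
\[
\vv(r)=\frac1r\Bigl(\rho\,\bu(\rho)+\int_\rho^r\bu(t)\,dt\Bigr),
\qquad\text{so that}\qquad r\vv'=\bu-\vv,\quad \vv'(\rho)=\mathbf 0 .
\]

\begin{lemma}\label{L2}
We have $\|\vv'\|\le\delta$, $\ \|r\vv''\|\le3\delta$ and
$\|(\uu-\vv)/r\|\le2\delta$. If $|\bu|\le1$ on $[\rho,R]$, then $|\vv|\le1$ and
$|\vv'|\le2/r$.
\end{lemma}

\begin{proof}
The first bound is Hardy's inequality. Multiplying $(r\vv')'+\vv'=\bu'$ by $r\vv'$
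and integrating, we get
\[
\frac12|R\,\vv'(R)|^2+\int_\rho^R|\vv'|^2\,r\,dr=\int_\rho^R\bu'\cdot\vv'\,r\,dr ,
\]
whence $\|\vv'\|\le\|\bu'\|\le\delta$. The next two bounds follow from
$r\vv''=\bu'-2\vv'$ and $(\uu-\vv)/r=(\uu-\bu)/r+\vv'$. The last assertion holds
because $\vv(r)$ is an average of values of $\bu$.
\end{proof}

The next lemma is the only place where the momentum equation enters the proof of
Theorem~\ref{T3}. Put $L\eta=\nu\Delta\eta+\uu\cdot\nabla\eta$.

\begin{lemma}\label{L3}
Let $\eta\in C^2(A)$ vanish on $\partial A$ together with its gradient. Then
$\int_A\omega\,L\eta=0$. If in addition $\eta\ge0$, then
$\int_A|\omega|\,L\eta\ge0$.
\end{lemma}

\begin{proof}
The curl of \eqref{NS} is the equation $\nu\Delta\omega=\uu\cdot\nabla\omega$.
Since $\dv\uu=0$, integration by parts gives, for any smooth $h:\R\to\R$,
\[
\int_A h(\omega)\,L\eta=\int_A\eta\,(\nu\Delta-\uu\cdot\nabla)\,h(\omega)
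=\nu\int_A\eta\,h''(\omega)\,|\nabla\omega|^2 .
\]
For the first assertion take $h(t)=t$. For the second take the convex function
$h(t)=\sqrt{t^2+\varepsilon^2}$ and let $\varepsilon\to0$.
\end{proof}

The last lemma is Amick's criterion \cite[Theorem~24]{Amick}. We include its proof,
in a form which covers both sets of boundary conditions.

\begin{lemma}\label{L4}
Let $\va,\vb\in\R^2$, and let $\uu_k$ solve \eqref{NS} in $\Omega_k$ with
$\uu_k=\va$ on $\partial\Omega$ and $\uu_k=\vb$ for $|z|=R_k$. If $\uu_k$
converges weakly to the constant $\va$, then $\int_{\Omega_k}|\nabla\uu_k|^2\to0$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_0^\infty(B_{2R_0})$ equal to $1$ on $B_{R_0}$ and a linear
function $\ell$ with $(\nabla\ell)^\perp=\va-\vb$, and put
$\VV=(\nabla(\zeta\ell))^\perp$. For $R_k>2R_0$ the field $\uu_k-\vb-\VV$ is
solenoidal and vanishes on $\partial\Omega_k$. Multiply \eqref{NS} by this field
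and integrate. With $\mathbf n$ the outer normal, we have
\[
\int_{\Omega_k}(\uu_k\cdot\nabla)\uu_k\cdot(\uu_k-\vb)
=\frac12|\va-\vb|^2\int_{\partial\Omega}\va\cdot\mathbf n\,ds=0,
\]
so the result is
\[
\nu\int_{\Omega_k}|\nabla\uu_k|^2
=\int_{\Omega\cap B_{2R_0}}\Bigl(\nu\,\nabla\uu_k:\nabla\VV
+(\uu_k\cdot\nabla)\uu_k\cdot\VV\Bigr).
\]
In $L^2(\Omega\cap B_{2R_0})$ we have $\nabla\uu_k\to0$ weakly and, by Rellich's
theorem, $\uu_k\to\va$ strongly. Hence the right-hand side tends to zero.
\end{proof}

\section{Proof of the main theorems}

Steps 1--4 prove Theorem~\ref{T3}, and Step~5 deduces Theorems~\ref{T1}
and~\ref{T2}.

\medskip
\textsc{Step 1.} We begin with a normalization. The left-hand side of \eqref{main}
is at most $m=\max_{[\rho,R]}|\bu|$, so there is nothing to prove if
$m\le\nu/\rho$ or $m\le\delta$. Otherwise replace $(\uu,p,\nu)$ by
$(\uu/m,\,p/m^2,\,\nu/m)$. This preserves \eqref{NS} and divides both sides of
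\eqref{main} by $m$. We may thus assume that
\begin{equation}\label{H}
|\bu|\le1\ \text{ on }[\rho,R],\qquad \nu\le\rho,\qquad \delta\le1,
\end{equation}
and that $|\bu(r_*)|=1$ for some $r_*\in[\rho,R]$. It suffices to show that
\eqref{H} alone implies
\begin{equation}\label{goal}
\bigl|\,|\bu(R)|^4-|\bu(\rho)|^4\,\bigr|\le C\delta .
\end{equation}
Indeed, \eqref{H} remains true in every concentric subannulus. Applying
\eqref{goal} between the radii $r$ and $r_*$, we get
$0\le1-|\bu(r)|\le1-|\bu(r)|^4\le C\delta$ for all $r\in[\rho,R]$, and
\eqref{main} follows.

\medskip
\textsc{Step 2.} Next we define the test functions. Fix a smooth function
$\xi:\R\to[0,1]$ with $\xi(t)=0$ for $t\le1$ and $\xi(t)=1$ for $t\ge2$, and put
$\chi(r)=\xi(r/\rho)\,\xi(R/r)$. Then $\chi=\chi'=0$ on $\partial A$,
$|\chi'|\le C/r$ and $|\chi''|\le C/r^2$. Since $\chi(r)=1$ whenever
$2\rho\le r\le R/2$, we also have
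\begin{equation}\label{chi}
\|\chi'\|+\|(1-\chi)/r\|\le C .
\end{equation}
Let $c=\vv\cdot\er$ and $s=\vv\cdot\et$ be the polar components of $\vv$. As $\vv$
depends on $r$ only,
\[
\partial_\theta c=s,\qquad\partial_\theta s=-c,\qquad c^2+s^2=|\vv|^2\le1 .
\]
Our test functions are
\[
\eta_1=\chi\,(1-c)\ge0,\qquad\eta_2=\chi\,c\,s .
\]
We claim that, for $j=1,2$,
\begin{equation}\label{E}
L\eta_j=\frac sr\,\partial_\theta\eta_j+E_j,\qquad\text{where}\quad
\int_A|\omega|\,|E_j|\le C\delta .
\end{equation}
Each $\eta_j$ is the product of $\chi$ and a fixed polynomial in $\cos\theta$,
$\sin\theta$ and the Cartesian components of $\vv$. Since $|\vv|\le1$ and
$|\chi'|+|\vv'|\le C/r$, the chain rule gives
\[
|\partial_r\eta_j|\le C\bigl(|\chi'|+|\vv'|\bigr),\qquad
|\nabla\eta_j|\le\frac Cr,\qquad
|\Delta\eta_j|\le C\Bigl(\frac1{r^2}+|\vv''|\Bigr).
\]
From $\vv\cdot\nabla=c\,\partial_r+\frac sr\,\partial_\theta$ we find
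\[
E_j=\nu\Delta\eta_j+(\uu-\vv)\cdot\nabla\eta_j+c\,\partial_r\eta_j .
\]
As $\nu\le\rho\le r$, it follows that
\[
|E_j|\le C\Bigl(\frac\rho{r^2}+r|\vv''|+\frac{|\uu-\vv|}r+|\chi'|+|\vv'|\Bigr).
\]
Now $\|\rho/r^2\|\le\sqrt\pi$, so Lemma~\ref{L2} and \eqref{chi} yield
$\|E_j\|\le C(1+\delta)\le 2C$. Together with $\|\omega\|\le\sqrt2\,\delta$, this
proves \eqref{E}.

\medskip
\textsc{Step 3.} We now apply Lemma~\ref{L3}. For the first function,
$s\,\partial_\theta\eta_1=-\chi s^2$. The inequality
$\int_A|\omega|\,L\eta_1\ge0$ and \eqref{E} therefore give
\begin{equation}\label{one}
\int_A\chi\,|\omega|\,\frac{s^2}r\le\int_A|\omega|\,E_1\le C\delta .
\end{equation}
For the second function,
$s\,\partial_\theta\eta_2=\chi\,s\,(s^2-c^2)=\chi\,(2s^3-|\vv|^2s)$, so the
equality $\int_A\omega\,L\eta_2=0$ reads
\[
I:=\int_A\chi\,\omega\,\frac{|\vv|^2s}r
=2\int_A\chi\,\omega\,\frac{s^3}r+\int_A\omega\,E_2 .
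\]
Since $|s|^3\le s^2$, we conclude from \eqref{one} and \eqref{E} that
\begin{equation}\label{two}
|I|\le C\delta .
\end{equation}

\medskip
\textsc{Step 4.} It remains to identify $I$. By \eqref{mean}, the mean value of
$\omega s$ over the circle of radius $r$ equals $\vv\cdot\bu'$. Hence
\[
I=\int_A\chi\,|\vv|^2\,\vv\cdot\frac{\bu'}r,
\qquad\text{while}\qquad
\frac\pi2\Bigl(|\bu(R)|^4-|\bu(\rho)|^4\Bigr)
=\int_A|\bu|^2\,\bu\cdot\frac{\bu'}r .
\]
The map $y\mapsto|y|^2y$ is $3$-Lipschitz on the closed unit disk, so
\[
\bigl|\,|\bu|^2\bu-\chi|\vv|^2\vv\,\bigr|\le3|\bu-\vv|+(1-\chi)=3r|\vv'|+(1-\chi).
\]
Thus the two integrals differ by at most
\[
\bigl(3\|\vv'\|+\|(1-\chi)/r\|\bigr)\,\|\bu'\|\le C\delta .
\]
Combined with \eqref{two}, this gives \eqref{goal}. Theorem~\ref{T3} is proved.

\medskip
\textsc{Step 5.} Suppose that Theorem~\ref{T1} is false. After passing to a
subsequence, we are in the situation of Lemma~\ref{L4} with $\va=\mathbf 0$ and
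$\vb=\uu_0$, so $\|\nabla\uu_k\|_{L^2(\Omega_k)}\to0$. Fix $\rho>R_0$. The mean
value over the circle $|z|=\rho$ is a bounded linear functional on
$W^{1,2}(\Omega\cap B_\rho)$, and therefore $\bu_k(\rho)\to\va$. On the other hand,
$\bu_k(R_k)=\vb$. Apply \eqref{main} to $\uu_k$ in the annulus $\rho\le|z|\le R_k$
and let $k\to\infty$. We obtain
\[
\bigl|\,|\vb|-|\va|\,\bigr|\le\frac\nu\rho .
\]
Since $\rho$ is arbitrarily large, $|\vb|=|\va|$. This contradicts
$\uu_0\ne\mathbf 0$ and proves Theorem~\ref{T1}.

Theorem~\ref{T2} follows from the same argument with $\va\ne\mathbf 0$ and
$\vb=\mathbf 0$. \qed

\begin{thebibliography}{99}

\bibitem{Amick} C.\,J. Amick, On Leray's problem of steady Navier--Stokes flow past
a body in the plane, \emph{Acta Math.} \textbf{161} (1988), 71--130.

\bibitem{Galdi} G.\,P. Galdi, \emph{An Introduction to the Mathematical Theory of
the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

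\bibitem{GW74} D. Gilbarg, H.\,F. Weinberger, Asymptotic properties of Leray's
solution of the stationary two-dimensional Navier--Stokes equations,
\emph{Russian Math. Surveys} \textbf{29} (1974), 109--123.

\bibitem{GW78} D. Gilbarg, H.\,F. Weinberger, Asymptotic properties of steady plane
solutions of the Navier--Stokes equations with bounded Dirichlet integral,
\emph{Ann. Scuola Norm. Sup. Pisa} (4) \textbf{5} (1978), 381--404.

\bibitem{GKR} J. Guillod, M. Korobkov, X. Ren, Existence and uniqueness for plane
stationary Navier--Stokes flows with compactly supported force,
\emph{Comm. Math. Phys.} \textbf{397} (2023), 729--762.

\bibitem{Kato} T. Kato, Schr\"odinger operators with singular potentials,
\emph{Israel J. Math.} \textbf{13} (1972), 135--148.

\bibitem{KPR21} M. Korobkov, K. Pileckas, R. Russo, Leray's plane steady state
solutions are nontrivial, \emph{Adv. Math.} \textbf{376} (2021), 107451;
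arXiv:1911.11546.

\bibitem{KR22} M. Korobkov, X. Ren, Leray's plane stationary solutions at small
Reynolds numbers, \emph{J. Math. Pures Appl.} \textbf{158} (2022), 71--89.

\bibitem{KR23} M. Korobkov, X. Ren, Stationary solutions to the Navier--Stokes
system in an exterior plane domain: 90 years of search, mysteries and insights,
\emph{J. Math. Fluid Mech.} \textbf{25} (2023), article 55.

\bibitem{KR24} M. Korobkov, X. Ren, Remarks on two new estimates for the plane
stationary Navier--Stokes equations, \emph{RIMS K\^oky\^uroku} \textbf{2266}.

\bibitem{KR25} M. Korobkov, X. Ren, On basic velocity estimates for the plane
steady-state Navier--Stokes system and its applications,
\emph{J. Math. Fluid Mech.} \textbf{27} (2025), article 37.

\bibitem{KZ} M. Korobkov, Z. Zhuang, Sharp basic velocity estimates for the plane
steady Navier--Stokes equations through vorticity, arXiv:2609.30844 (2026).

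\bibitem{Leray} J. Leray, \'Etude de diverses \'equations int\'egrales non
lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique,
\emph{J. Math. Pures Appl.} \textbf{12} (1933), 1--82.

\bibitem{LP} P.-L. Lions, B. Perthame, Lemmes de moments, de moyenne et de
dispersion, \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{314} (1992), 801--806.

\bibitem{Morawetz} C.\,S. Morawetz, Time decay for the nonlinear Klein--Gordon
equation, \emph{Proc. Roy. Soc. London Ser. A} \textbf{306} (1968), 291--296.

\end{thebibliography}

\end{document}
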